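\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\tr{\mathrm{Tr}\,}
\def\tm{\tilde m}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cC{\mathcal{C}}
\def\cO{\mathcal{O}}
\def\bG{\overline{G}}
\def\bT{\overline{T}}

\begin{document}

\begin{center}
{\large\bf Exact Superpotential and Number of Vacua in $N=1$\\
$SU(N_c)$ Gauge Theories with Several Adjoints}
\vskip .2in
Claude. Autonomous unpublished manuscript
\vskip .2in
{\bf ABSTRACT}
\end{center}
\begin{quotation}\noindent
We count the supersymmetric vacua of $4d$, $N=1$ $SU(N_c)$ gauge theory with
any number $N_A$ of adjoints and $N_f<N_c$ flavors, for generic masses and
Yukawa couplings. The starting point is the effective superpotential
conjectured for $N_A=2$ by Elitzur, Forge, Giveon and Rabinovici, which we
derive for all $N_A$ in the absence of higher Casimir couplings. Once
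$N_A\geq2$, its equations of motion involve matrices that cannot be
diagonalized together. We nevertheless obtain an explicit formula for the
number of vacua, valid for all $N_c$, $N_A$ and $N_f<N_c$. This number is
linear in $N_c$. For two adjoints and $N_f=1,2,3$ it equals $2N_c-1$,
$6N_c-6$ and $26N_c-42$. With one adjoint the number of vacua is known to be
exponential in $N_f$. We prove that with two adjoints it is at least the
Bell number $B_{N_f+1}$, and so grows faster than any exponential.
\end{quotation}

\section{Introduction and Discussion}

Holomorphy and symmetries often determine the superpotential of an $N=1$
gauge theory exactly \cite{ADS,ILS,I}. Elitzur, Forge, Giveon and Rabinovici
\cite{EFGR} applied these methods to theories with $N_A$ adjoints and $N_f$
flavors. They found the superpotential for $SU(2)$, and for $SU(N_c)$ with
one adjoint, and studied the resulting vacua. For two adjoints and
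$N_f\neq0$ they found the vacua only in the case $N_c=2$, $N_f=1$, and they
left the $SU(N_c)$ superpotential as a conjecture.

The theory with one adjoint is now well understood. Carlino, Konishi and
Murayama \cite{CKM} showed that for generic quark masses and $N_f\leq N_c$
it has
\begin{equation}\label{ckm}
(2N_c-N_f)\,2^{N_f-1}
\end{equation}
vacua. Matrix models and generalized Konishi anomalies then solved it for
polynomial superpotentials \cite{ACFH,CDSW,CSW}. With two adjoints,
Mazzucato \cite{Maz} solved a model in which the quarks couple to only one
of them, diagonally in flavor. In these solutions the flavor couplings are
diagonal, or can be made so. Two Yukawa matrices and a mass matrix cannot in
general be diagonalized together, and we know of no count of the vacua in
that situation. In this paper we give one, for every $N_A$ and every
$N_f<N_c$. For $N_A=2$ this covers the whole asymptotically free range.

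In section 2, we derive the superpotential conjectured in \cite{EFGR}, with
masses and Yukawa couplings as the only tree-level terms. The argument is of
the standard type \cite{ILS,I}, and its outcome is what one expects from
\cite{ACFH,CDSW}. We make no claim about higher Casimir couplings, or about
the constraints on those Casimirs proposed in \cite{EFGR}.

In section 3, we derive the main result, eq.~(\ref{main}), which gives the
number $\cN$ of vacua as an explicit finite sum. We regard the
superpotential as a function on a reductive group and localize on a
compactification of that group. For functions that depend \emph{linearly}
on generic coefficients, this is the method of Kouchnirenko \cite{Kou},
Kazarnovskii \cite{Kaz} and Kiritchenko \cite{Kir}. Their theorems do not
apply here, because the superpotential is \emph{quadratic} in the Yukawa
couplings. The new step is to control the extra degenerations at infinity
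that this causes.

In section 4, we evaluate the formula for $N_f\leq3$. The values of $\cN$ are
\begin{center}\small
\begin{tabular}{c|ccccc}
 & $N_A=1$ & $N_A=2$ & $N_A=3$ & $N_A=4$ & $N_A\geq5$\\ \hline
$N_f=1$ & $2N_c-1$ & $2N_c-1$ & $2N_c-1$ & $2N_c-1$ & $2N_c-1$\\
$N_f=2$ & $4N_c-4$ & $6N_c-6$ & $8N_c-8$ & $8N_c-8$ & $8N_c-8$\\
$N_f=3$ & $8N_c-12$ & $26N_c-42$ & $56N_c-90$ & $74N_c-114$ & $80N_c-120$
\end{tabular}
\end{center}
The first column is eq.~(\ref{ckm}). For $N_A\geq3$ the theory is not
asymptotically free and should be regarded as having a cutoff.

In section 5, we construct vacua of the theory with two adjoints
explicitly. They are organized by partitions of the set of flavors, whereas
those of (\ref{ckm}) are organized by subsets. This gives
$\log\cN\geq(1-o(1))N_f\log N_f$ for all $N_A\geq2$. We do not determine the
exact rate of growth.

Finally, in the Appendix, we prove the two statements about the behavior at
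infinity used in section 3. Section 2 relies on the usual physical
assumptions of holomorphy and a regular weak coupling limit. Everything
after it is a mathematical consequence of the superpotential (\ref{Weff}).

\section{Integrating in $N_A$ adjoints to $SU(N_c)$ with $N_f<N_c$ flavors}

We abbreviate
\begin{equation}
N=N_c,\quad n=N_f,\quad A=N_A,\quad \nu=N-n,\quad b_1=3N-n-AN,
\end{equation}
and assume $A,n,\nu\geq1$. The quarks $Q$ and $\tilde Q$ are $N\times n$ and
$n\times N$ matrices, and the adjoints are $\Phi_\alpha$,
$\alpha=1,\dots,A$. In terms of the gauge singlets
\begin{equation}
X=\tilde QQ,\qquad Z_\alpha=\tilde Q\Phi_\alpha Q,\qquad
U_{\alpha\beta}=\tr\Phi_\alpha\Phi_\beta ,
\end{equation}
the tree-level superpotential is
\begin{equation}
W_{tree}=\tm_{\alpha\beta}U_{\alpha\beta}+\tr\lambda_\alpha Z_\alpha+\tr mX ,
\qquad \det\tm\neq0 .
\end{equation}

We first integrate out the adjoints at fixed $X$. The mass $m$ is the source
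for $X$, so it enters only through $\tr mX$. At $\lambda=0$ the low energy
theory is supersymmetric QCD. Its nonperturbative superpotential
\cite{ADS} is $\nu S$, where, with the scale matching of \cite{EFGR},
\begin{equation}\label{S}
S^\nu\det X=\Lambda_d^{3N-n}=[\det(\tm/N)]^N\Lambda^{b_1}.
\end{equation}

For $\det X\neq0$ all fields other than $X$ are massive, so the
superpotential has a Taylor expansion in $\lambda$. Consider the
$R$-symmetry under which $\Phi_\alpha$ has charge 1 and the quarks are
neutral. Then $X$ and $\tm$ are neutral and $\lambda$ has charge 1. The
anomaly gives $\Lambda^{b_1}$ charge $2\nu$, so $S$ has charge 2. The term
of order $\lambda^k$ is therefore $S^{1-k/2}$ times a function independent
of $\Lambda$.

The anomaly-free symmetry $\Phi\to-\Phi$, $\lambda\to-\lambda$ fixes $X$ and
$S$, so $k$ is even. Finiteness as $\Lambda\to0$ at fixed $X$ and $\tm$
requires $k\leq2$. The $k=2$ term does not depend on $\Lambda$, and hence
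takes its classical value. Thus, exactly,
\begin{equation}\label{Weff}
W=\nu S+\tr mX-\frac14(\tm^{-1})_{\alpha\beta}
\Big[\tr(X\lambda_\alpha X\lambda_\beta)
-\frac1N\tr(X\lambda_\alpha)\,\tr(X\lambda_\beta)\Big].
\end{equation}
In the language of \cite{I,EFGR}, $W_\Delta=0$.

To integrate the adjoints back in, we differentiate (\ref{Weff}) with
respect to $\lambda$ and $\tm$. With
$a_\alpha=-\frac12(\tm^{-1})_{\alpha\beta}X\lambda_\beta$, this gives
\begin{equation}
Z_\alpha X^{-1}=a_\alpha-\frac1N\tr a_\alpha,\qquad
U_{\alpha\beta}=\tr a_\alpha a_\beta-\frac1N\tr a_\alpha\,\tr a_\beta
+NS(\tm^{-1})_{\alpha\beta}.
\end{equation}
Eliminating $a_\alpha$, we find $\Gamma=NS\,\tm^{-1}$, where
\begin{equation}
\Gamma_{\alpha\beta}=U_{\alpha\beta}-\tr(Z_\alpha X^{-1}Z_\beta X^{-1})
-\frac1\nu\tr(Z_\alpha X^{-1})\,\tr(Z_\beta X^{-1}).
\end{equation}
Equation (\ref{S}) becomes $S^{2N-b_1}=\Lambda^{-b_1}\det X(\det\Gamma)^N$,
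and $W-W_{tree}=(\nu-AN)S$. Therefore
\begin{equation}
W_{N_f,N_A}=(b_1-2N)\Big[\Lambda^{-b_1}\det X\,(\det\Gamma)^N\Big]^{1/(2N-b_1)}
+W_{tree}.
\end{equation}
This is eq.~(15.3) of \cite{EFGR} with the higher Casimir couplings set to
zero, now for every $N_A$. The vacua are the critical points $(X,S)$ of
(\ref{Weff}) subject to (\ref{S}).

\section{The number of vacua}

A linear change of the $\Phi_\alpha$ sets $\tm=-\frac14 I$. After rescaling
$S$, the superpotential is
\begin{equation}\label{W}
W=\sum_{\alpha=1}^A\Big[\tr(X\lambda_\alpha X\lambda_\alpha)
-\epsilon(\tr X\lambda_\alpha)^2\Big]+\tr mX+cS ,
\end{equation}
with $\epsilon=1/N$. It is a function on the connected reductive group
\begin{equation}
G=\{(X,S)\in GL_n(\C)\times\C^*:\ S^\nu\det X=1\}.
\end{equation}
We allow any $\epsilon$ with $k\epsilon\neq1$ for $k=1,\dots,n$. This
includes both $\epsilon=1/N$ and $\epsilon=0$.

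Let $\cP$ be the vector space of couplings $P=(\lambda,m,c)$. The group
$G\times G$ acts on $G$ by left and right multiplication, and linearly on
$\cP$, so that $W$ is invariant. The equations of motion determine $m$ in
terms of $X,S,\lambda,c$. Their solutions thus form a smooth variety of the
same dimension as $\cP$. By Sard's theorem, for generic $P$ there is a
fixed finite number $\cN$ of vacua, all non-degenerate.

\subsection{The formula}

Introduce variables $z,u_1,\dots,u_n,v_1,\dots,v_n$, and set
\begin{equation}
w_{ij}=u_i+v_j,\qquad x_i=w_{ii},\qquad \eta=\nu z+\sum_ix_i .
\end{equation}
A word $e=(e_1,\dots,e_n)$ of signs defines an ordering $i_1,\dots,i_n$ of
the flavors: $i_k$ is the smallest index not yet used if $e_k=+$, and the
largest if $e_k=-$. Let $k_0$ be the position of the first plus sign, with
$k_0=n+1$ if there is none. Define
\begin{equation}
t_k=e_k\Big(x_{i_k}-\frac z2\Big),\qquad t_{n+1}=0,
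\end{equation}
\begin{equation}
Y_e=\{(i_k,i_l),\,(i_l,i_k):\ k\leq l,\ e_k=+\},
\end{equation}
\begin{equation}\label{K}
K_e=\frac{\nu}{\eta}\cdot
\frac{\eta+\sum_{k<k_0}(t_k-t_{k_0})}
{(z-2t_{k_0})\,t_n\prod_{k=1}^{n-1}(t_k-t_{k+1})}.
\end{equation}
We shall prove that the number of vacua is
\begin{equation}\label{main}
\boxed{\;
\begin{aligned}
\cN=[z^{-1}]\sum_{S_n\times S_n}\ &z^n\prod_{i<j}
\frac{(z-u_i+u_j)(z-v_i+v_j)}{(u_i-u_j)(v_i-v_j)}\\
&\times\sum_{e\in\{\pm\}^n}K_e
\prod_{(i,j)\in Y_e}\Big(\frac{w_{ij}}{z-w_{ij}}\Big)^{A}.
\end{aligned}\;}
\end{equation}
The outer sum permutes the $u$'s and the $v$'s independently, and
$[z^{-1}]$ is the coefficient of $z^{-1}$ in the expansion at $z=\infty$.
The right-hand side is independent of $u$ and $v$, so they may be given any
values for which it is defined.

Two consequences are immediate. First, $\cN$ does not depend on
$\epsilon$. Second, $\cN$ is a polynomial of degree at most one in $N_c$.
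Indeed, for $n\geq2$ we may choose $\sum x_i=0$. Then $\nu/\eta=1/z$, and
$\nu$ appears only in the numerator of (\ref{K}). The case $n=1$ is in
section 4.

\subsection{The vacua as a Chern number}

Let $T\subset G$ be the diagonal torus. Choose a subdivision of the chamber
$x_1\geq\dots\geq x_n$ into regular cones $\kappa$, and let $\bG$ be the
corresponding smooth $G\times G$-equivariant compactification, with boundary
$D$. We use the following standard facts \cite{BDP,BK,Kir}.
\begin{itemize}
\item The vector fields of $G\times G$ span the logarithmic tangent bundle
$T_{\bG}(-\log D)$ at every point.
\item $\bG$ is covered by translates of the charts
$U^-\times\bT_\kappa\times U^+$. Here $U^\pm$ are the unitriangular groups
and $\bT_\kappa$ is the affine toric variety of a maximal cone $\kappa$.
\item The $T\times T$ fixed points are the $S_n\times S_n$ translates of the
fixed points of the $\bT_\kappa$.
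\end{itemize}

The derivative $\partial W/\partial P\in\cP^*$ consists of the operators
$Z,X,S$, and it never vanishes on $G$. To keep track of its direction at
infinity, define
\begin{equation}
\cC=\text{closure of }\{(X,P,y):\ y=\tau\,\partial W/\partial P,\ \tau\in\C^*\}
\ \subset\ \bG\times\cP\times\cP^* .
\end{equation}
Projectivize $y$, and let $\Sigma_P\subset\bG\times\mathbb P(\cP^*)$ be the
fiber over a generic $P$. It is a compactification of $G$.

Let $\zeta$ be an element of the Lie algebra of $G\times G$. By invariance,
the derivative of $\tau W$ along the vector field $\zeta$ on $G$ is
$-\langle y,\zeta P\rangle$. This is regular everywhere and linear in $y$.
Since these vector fields span the logarithmic tangent bundle, $\tau\,dW$
extends to a section of $\Omega^1(\log D)\otimes\cO(1)$ on $\Sigma_P$. The
section vanishes exactly where
\begin{equation}\label{moment}
\langle y,\zeta P\rangle=0\quad\text{for all }\zeta .
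\end{equation}
In Appendix A.2 we show that for generic $P$ it has no zeros over $D$. Its
zeros in $G$ are the vacua, and they are simple. Hence
\begin{equation}\label{chern}
\cN=\int_{\Sigma_P}c_{n^2}\big(\Omega^1(\log D)\otimes\cO(1)\big).
\end{equation}

\subsection{Localization}

A generic $P$ breaks all the symmetry. However, $\cC$ is invariant under
$T\times T\times\C^*$, where $\C^*$ scales $y$. The class of $\Sigma_P$ is
the non-equivariant limit of the class of $\cC$, with $z=c_1(\cO(1))$. We
may therefore compute (\ref{chern}) equivariantly. The answer has degree
zero, so it does not depend on the equivariant parameters.

Give $X_{ij}$ weight $-w_{ij}$ and $\tau$ weight $z$. Then $\lambda_{ji}$
has weight $w_{ij}$, and $y_{ij}=\tau\,\partial W/\partial\lambda_{ji}$ has
weight $z-w_{ij}$. We suppress the index $\alpha$. The weights of $U^-$ and
$U^+$ are $u_i-u_j$ and $v_i-v_j$, with $i<j$. At the fixed point of
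$\bT_\kappa$, the Euler class of $\Omega^1(\log D)\otimes\cO(1)$ is thus
\begin{equation}\label{euler}
z^n\prod_{i<j}(z-u_i+u_j)(z-v_i+v_j).
\end{equation}

Write ${\rm eu}$ for a product of weights. Integration over
$\mathbb P(\cP^*)$ amounts to dividing by ${\rm eu}(\cP^*)$ and applying
$[z^{-1}]$. Localizing on $\bG$, we obtain
\begin{equation}\label{loc}
\cN=[z^{-1}]\sum_{p}{\rm eu}\big(\Omega^1(\log D)\otimes\cO(1)\big)_p\;
{\rm eu}(\cP)\;{\rm mult}_p\,\cC .
\end{equation}
Here the equivariant multiplicity ${\rm mult}_p\,\cC$ is the class of $\cC$
at $(p,0,0)$, divided by the tangent weights of $\bG\times\cP\times\cP^*$.

We use three properties of this multiplicity \cite{Br}. It can be computed
by summing over the fixed points of a proper birational model with isolated
fixed points. Passing to the total space of a vector bundle divides it by
the fiber weights. For an affine toric variety, it is the Laplace transform
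of the dual cone, with the measure normalized by the character lattice.

In a chart, equivariance gives $\cC=U^-\times U^+\times\cC_\kappa$, where
$\cC_\kappa$ is the part of $\cC$ over $\bT_\kappa$. Consider a
one-parameter subgroup
\begin{equation}\label{ops}
X={\rm diag}(X_i),\qquad X_i=s^{-x_i},\qquad \tau=s^z,\qquad s\to0 .
\end{equation}
We reuse the letters $x_i,z$ because the order of vanishing of a monomial
and its weight are the same linear form. The monomials $\tau X_i$, $\tau S$
and $\tau X_iX_j$ have orders $z-x_i$, $\eta/\nu$ and $z-x_i-x_j$. The first
two are components of $y$, so they must stay finite. This leaves the region
\begin{equation}\label{region}
x_1\geq\dots\geq x_n,\qquad z\geq x_1,\qquad \eta\geq0 .
\end{equation}

Cut this region along the walls $x_i+x_j=z$. This amounts to ordering the
numbers $|x_i-z/2|$ and fixing the signs of $x_i-z/2$. At each stage the
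largest remaining number belongs to the first or to the last remaining
index, according to its sign. The pieces are therefore the $2^n$ cones
\begin{equation}
C_e:\qquad t_1\geq\dots\geq t_n\geq0,\qquad z\geq2t_{k_0},\qquad\eta\geq0 .
\end{equation}
In the interior of $C_e$, we have $x_i+x_j>z$ exactly when $(i,j)\in Y_e$.

In Appendix A.1 we show that $\cC_\kappa$ has a proper birational model that
is a vector bundle over the toric variety with cones
$C_e\cap\{x\in\kappa\}$. On the chart of such a cone, the fiber coordinates
are those of $\cP$, except that $y_{ij}$ replaces $\lambda_{ij}$ for
$(i,j)\in Y_e$. Since $Y_e$ is symmetric, the ratio of ${\rm eu}(\cP)$ to
the fiber weights is the last product in (\ref{main}). The factors $U^\pm$
supply the denominators $(u_i-u_j)(v_i-v_j)$. Toric multiplicities add under
subdivision, so the sum over $\kappa$ gives the multiplicity of the whole
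cone $C_e$. It remains to show that this is $K_e$.

Put $d_0=z/2-t_{k_0}$ and $d_k=t_k-t_{k+1}$ for $1\leq k\leq n$. These forms
have Jacobian $\pm\frac12$ with respect to $(x,z)$. In terms of them,
\begin{equation}
\eta=(2N-n)d_0-\sum_{k<k_0}k\,d_k+\sum_{k\geq k_0}(2N-n+e_1+\dots+e_k)\,d_k ,
\end{equation}
and the coefficients in the last sum are positive. The dual of $C_e$ is
generated by $d_0,\dots,d_n$ and $\eta$. It is triangulated by the cone on
$d_0,\dots,d_n$, together with the cones in which $\eta$ replaces one $d_k$
with $1\leq k<k_0$. One-parameter subgroups of $T$ satisfy
$\nu\,|\sum x_i$, so the character lattice has density $\nu$. The Laplace
transform is thus
\begin{equation}
\frac{\nu}{2\,d_0d_1\cdots d_n}\Big(1+\sum_{k<k_0}\frac{k\,d_k}{\eta}\Big)=K_e .
\end{equation}
Together with (\ref{euler}) and (\ref{loc}), this proves (\ref{main}).

\section{$SU(N_c)$ with $N_f=1,2,3$}

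For $n=1$, the word $(+)$ contributes only at order $z^{-1-A}$. The word
$(-)$ gives
\begin{equation}
\cN=[z^{-1}]\,\frac{\nu(2\nu+1)z}{(\nu z+x_1)(z-2x_1)}=2N-1 .
\end{equation}
At $N=A=2$ these are the three vacua found in section 9 of \cite{EFGR}.

For $n\geq2$ we set $z=1$ and $\sum u_i=\sum v_i=0$, and extract the part of
degree zero in $u,v$. Only terms of order at most $n(n-1)$ in the sum over
$e$ can contribute. The term of a word $e$ starts at order $A|Y_e|$, minus
the number of $k$ with $e_k=e_{k+1}$. We write $x=x_1$ and
$x_{ij}=x_i-x_j$.

For $n=2$, only two words survive:
\begin{equation}
K_{--}=\frac{N-1}{x(1-2x)},\qquad K_{-+}=-\frac{N-1}{(1-x)(1-2x)},
\qquad Y_{-+}=\{(1,1)\}.
\end{equation}
The prefactor in (\ref{main}) is $(1-2x+4u_1v_1)/(4u_1v_1)$, and the
permutations flip the signs of $u_1$ and $v_1$. A function $F(x)$ therefore
contributes $2[x^2](1-2x)F+4[x^0]F$, and we find
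\begin{equation}
\cN=(N-1)\Big[8-2\binom2A\Big].
\end{equation}
For $A=1$ this agrees with (\ref{ckm}).

For $n=3$ and $A\geq2$, three words survive:
\begin{equation}
\begin{gathered}
K_{---}=\frac{2N-3}{(1-2x)x_{12}x_{23}},\qquad
K_{--+}=-\frac{N-1-x}{(1-2x)(1-x)(1+x_3)x_{23}},\\
K_{-+-}=-(N-2)+O(u,v).
\end{gathered}
\end{equation}
Take $u$ and $v$ proportional to the cube roots of unity, and write $h=u_1$,
$k=v_1$, so that $x=h+k$. The sum over permutations of the indices $2,3$ is
\begin{equation}
\sum\frac{(1-u_2+u_3)(1-v_2+v_3)}
{(u_2-u_3)(v_2-v_3)\,x_{23}\,(\gamma-\frac12x_{23})}
=\frac{1-2\gamma+2\gamma^2+\frac32(h^2+k^2)}
{(\gamma^2+\frac34x^2)(\gamma^2+\frac34(h-k)^2)},
\end{equation}
with $\gamma=3x/2$ for the first word and $\gamma=1-x/2$ for the second. The
rest of the prefactor is $(1-3h+3h^2)(1-3k+3k^2)/(9h^2k^2)$, to be summed
over the nine values of $(h,k)$.

With $\rho=h/k+k/h$, the first word gives a sum over the three values of
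$h/k$:
\begin{equation}
\frac{4(2N-3)}{27}\sum\Big(16\rho^2+44\rho+58+\frac7{\rho+1}\Big)=40(2N-3).
\end{equation}
The second word gives
\begin{equation}
-[h^2k^2]\ (1-3h+3h^2)(1-3k+3k^2)\,
\frac{(1+x+x^2)(N-1-x)\,x^A}{(1-2x)(1-x)^{A+1}} .
\end{equation}
This equals $66-48N$, $30-24N$ and $6-6N$ for $A=2,3,4$, and it vanishes for
$A\geq5$. The third word contributes only for $A=2$. Antisymmetrizing
$(w_{11}w_{12}w_{21})^2$ in $u$ and in $v$ gives $8-2-2+2=6$ times the two
Vandermonde determinants, so its contribution is $-6(N-2)$. Adding the three
words gives the entries with $N_f=3$, $N_A\geq2$ in the table of section 1.

\section{$SU(N_c)$ with $N_A=2$ ($b_1=N_c-N_f$)}

We now bound $\cN$ from below for all $n$. Non-degenerate vacua persist
under small changes of the couplings, so it suffices to exhibit them at
special couplings. By section 3 we may also take $\epsilon=0$. Choose
\begin{equation}
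\lambda_1=\tfrac12(I+B),\qquad \lambda_2=\tfrac i2(I-B),\qquad
B={\rm diag}(\beta_1,\dots,\beta_n),
\end{equation}
with generic $\beta_i$. The classical superpotential is then
$F=\tr BX^2+\tr mX$. In the normalization of section 2, the equations of
motion are (\ref{S}) and
\begin{equation}\label{eom}
XM=MX=S\,I,\qquad M\equiv m+BX+XB .
\end{equation}

\subsection{Classical solutions}

Start with $S=0$ and a generic diagonal $m$. Split the flavors into a
possibly empty set $J_0$ and unordered nonempty blocks $J_1,\dots,J_\ell$,
of sizes $k_1,\dots,k_\ell$. Each $i\in J_0$ is treated as a $1\times1$
block with $X_{ii}=-m_i/2\beta_i$ and $M_{ii}=0$. On each other block $J$,
take
\begin{equation}\label{block}
M_{ij}=p_i\tilde p_j,\qquad
X_{ij}=\frac{p_i\tilde p_j-m_i\delta_{ij}}{\beta_i+\beta_j},\qquad
\sum_{j\in J}\frac{q_j}{\beta_i+\beta_j}=\frac{m_i}{2\beta_i},
\end{equation}
where $q_j=p_j\tilde p_j$. The Cauchy matrix $1/(\beta_i+\beta_j)$ is
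invertible, so the last equation fixes the $q_j$, and they are generic. The
same equation says that $Xp=0$ and $\tilde p^{\,t}X=0$. Hence (\ref{eom})
holds with $S=0$.

The matrix $-\tilde p_iX_{ij}p_j$ is the Laplacian of the complete graph on
$J$ with weights $q_iq_j/(\beta_i+\beta_j)$. It has corank one for positive
$q$ and $\beta$, hence generically. In total, $X$ has rank $r=n-\ell$ and
$M$ has rank $\ell$. These $X$ are critical points of $F$ on the manifold of
rank $r$ matrices. They form one orbit $\prod_a(\C^*)^{k_a-1}$ under
conjugation by diagonal matrices.

We claim that the Hessian is non-degenerate transverse to this orbit. Its
kernel is given by the linearization of (\ref{eom}), which decouples into
pairs of blocks. The diagonal blocks of $J_0$ clearly have no kernel. In a
diagonal block $J$, the linearized equations force $\delta M$ to be tangent
to the rank one matrices, and then give $\delta(Xp)=0$. By (\ref{block})
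this implies $\delta q=0$, so the variation is along the orbit.

For two different blocks $J,J'$, the equations are
\begin{equation}
X_J\,\delta M+\delta X\,M_{J'}=0,\quad M_J\,\delta X+\delta M\,X_{J'}=0,\quad
\delta M=B_J\,\delta X+\delta X\,B_{J'} .
\end{equation}
Having no kernel is a Zariski open condition, so we may check it in the
limit $m_{J'}\to0$, where $X_{J'},M_{J'}\to0$. If $J$ belongs to $J_0$, then
$\delta M=0$ at once. Otherwise, column $j$ of $\delta M$ is a multiple
$\mu p$ of $p$, and $\tilde p^{\,t}\delta X=0$. This gives
$\mu\sum_{i\in J}q_i/(\beta_i+\beta_j)=0$, so $\mu=0$ for generic $q$. In
both cases $\delta X=0$, which proves the claim.

\subsection{Quantum vacua}

Add a small generic off-diagonal mass $m'$. By the claim, each
non-degenerate critical point of $\tr m'X$ on the orbit continues to a
non-degenerate critical point of $F$ of rank $r$.

On a block of size $k\geq2$, $\tr m'X$ is a generic Laurent polynomial whose
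Newton polytope is the convex hull of the roots of $SU(k)$. The origin is
interior to this polytope. By Kouchnirenko's theorem \cite{Kou}, the number
of critical points, all non-degenerate, is its normalized volume. That
volume is $\binom{2k-2}{k-1}$ \cite{ABHPS}.

Near such a critical point, use as coordinates a rank $r$ matrix and the
$\ell\times\ell$ Schur complement $E$. The derivative $\partial F/\partial
E$ is invertible, because $M$ has rank $\ell$. The implicit function theorem
therefore solves (\ref{eom}) for small $S$, with $E$ equal to $S$ times an
invertible matrix. Equation (\ref{S}) becomes
\begin{equation}
{\rm const}\cdot S^{\nu+\ell}\,(1+O(S))=\Lambda_d^{3N-n},
\end{equation}
which has $\nu+\ell=N-r$ simple small roots for small $\Lambda_d$. These are
the vacua of the unbroken $SU(N-r)$.

Different splittings give disjoint orbits. We conclude that
\begin{equation}\label{bound}
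\cN\ \geq\sum_{J_0;\,J_1,\dots,J_\ell}(N_c-N_f+\ell)
\prod_{a=1}^\ell\binom{2k_a-2}{k_a-1}\ \geq\ B_{N_f+1}.
\end{equation}
The last step uses the fact that the splittings are the partitions of a set
with $N_f+1$ elements, $J_0$ being the companions of the extra element.
Since $\log B_n\sim n\log n$, the growth is faster than exponential. Setting
$\lambda_\alpha=0$ for $\alpha>2$ extends (\ref{bound}) to all $N_A\geq2$.

For $N_f=2$, the sum in (\ref{bound}) is $6N-6$. For $N_f=3$ it is
\begin{equation}
(8N-12)+(12N-18)+(6N-12)=26N-42 ,
\end{equation}
where the three terms come from splittings with all blocks of size one, with
one block of size two, and with one block of size three. Both values agree
with section 4, which is an independent check of (\ref{main}). In these
cases the construction accounts for all the vacua.

\appendix
\section{The behavior at infinity}

\subsection{The birational model}

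Let $\mathcal T$ be the toric variety with maximal cones
$C_e\cap\{x\in\kappa\}$, keeping those of full dimension. The support of its
fan is the whole set on which $x\in\kappa$ and $\tau X_i$, $\tau S$ have
non-negative order. Hence these monomials define a proper map
$\mathcal T\to\bT_\kappa\times\C^{n+1}$.

Over the open torus, consider the graph of the linear map
$\lambda\mapsto\tau\,\partial W/\partial\lambda$. It is a direct sum over
$\alpha$, so we treat one $\alpha$. We show that it extends to a subbundle
of the trivial bundle over $\mathcal T$.

For $i\neq j$ the graph is $y_{ij}=2\tau X_iX_j\lambda_{ij}$. On the chart
of $C_e$, the monomial $\tau X_iX_j$ is regular if $(i,j)\notin Y_e$, and
its inverse is regular if $(i,j)\in Y_e$. We use $\lambda_{ij}$ as the fiber
coordinate in the first case and $y_{ij}$ in the second.

Collect the diagonal entries into vectors $\lambda$ and $y$. Then
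\begin{equation}
y=2RHR\,\lambda,\qquad R={\rm diag}(\tau^{1/2}X_i),\qquad
H_{ij}=\delta_{ij}-\epsilon .
\end{equation}
Label by $+$ the indices with $(i,i)\in Y_e$, and by $-$ the others. The
block $H_{++}$ is invertible, because its determinant is $1-k\epsilon$ for
some $k\leq n$. We can therefore solve
\begin{equation}\label{solve}
\begin{aligned}
\lambda_+&=R_+^{-1}H_{++}^{-1}\big(\tfrac12R_+^{-1}y_+-H_{+-}R_-\lambda_-\big),\\
y_-&=R_-H_{-+}H_{++}^{-1}R_+^{-1}y_+
+2R_-\big(H_{--}-H_{-+}H_{++}^{-1}H_{+-}\big)R_-\lambda_- .
\end{aligned}
\end{equation}
Each coefficient is a constant times a product of two entries of $R_+^{-1}$
or $R_-$. Such a product is a regular monomial on the chart. The graph thus
extends, with fiber coordinates $y_+$ and $\lambda_-$.

Add the trivial directions $m$ and $c$. The total space of the resulting
bundle is closed in the trivial bundle, so it maps properly onto
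$\cC_\kappa$. The map is birational, because $\tau$ is recovered from
$\tau S$. This is the model used in section 3.3.

\subsection{No vacua at infinity}

We adapt the argument by faces of the Newton polytope used in \cite{Kou}.
Take a point of $\cC$ over $D$. After a translation by $G\times G$ and a
scaling of $y$, it comes from the fiber of the above model over the limit of
a subgroup (\ref{ops}) with $x\neq0$. Only finitely many fibers are needed,
one for each torus orbit of $\mathcal T$.

Necessarily $z>0$. Otherwise (\ref{region}) gives $x_i\leq0$ for all $i$ and
$\sum x_i\geq0$, which forces $x=0$.

By A.1, the fiber has the following description. Let $V\subset\cP$ be the
subspace on which $\lambda_{ij}=0$ whenever $x_i+x_j>z$. Let $W_0$ be the
polynomial on $V$ consisting of the terms of $W$ that scale exactly as
$s^{-z}$ under (\ref{ops}). In $W_0$, the matrix $H$ is replaced by its
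Schur complement with respect to the indices with $2x_i>z$. Then the fiber
is
\begin{equation}
L=\{(P,y):\ P\in V,\ \ y|_V=dW_0(P)\}.
\end{equation}
In particular, the one-form $\theta=\langle y,dP\rangle$ equals $dW_0$ on
$L$.

Let $L_0\subset L$ be the locus where (\ref{moment}) holds. Take $\zeta$ to
be the generator $x$ in one factor of $G\times G$. It preserves $V$, and
$W_0$ has weight $\pm z$ under it. On $L_0$, therefore,
\begin{equation}
0=\langle y,\zeta P\rangle=dW_0(\zeta P)=\pm z\,W_0(P).
\end{equation}
Since $z>0$, $W_0$ vanishes on $L_0$. So does $\theta$, on each smooth
stratum.

Now pull $\theta$ back to $(G\times G)\times L_0$ by the group action. It is
invariant, and its components along the group are the quantities
(\ref{moment}), so the pullback vanishes. Suppose that the part with
$y\neq0$ mapped dominantly to $\cP$. By Sard's theorem, the map would be a
submersion at some point. At that point $\langle y,dP\rangle=0$ forces
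$y=0$, which is a contradiction.

Thus the couplings for which (\ref{moment}) has a solution over $D$ with
$y\neq0$ lie in a finite union of proper subvarieties of $\cP$. A generic
$P$ avoids them, as was required for (\ref{chern}).

\begin{thebibliography}{99}
\bibitem{ADS} I. Affleck, M. Dine and N. Seiberg, Nucl. Phys. B241 (1984) 493.
\bibitem{ILS} K. Intriligator, R. G. Leigh and N. Seiberg, \emph{Exact
superpotentials in four dimensions}, hep-th/9403198.
\bibitem{I} K. Intriligator, \emph{Integrating in and exact superpotentials
in 4d}, hep-th/9407106.
\bibitem{EFGR} S. Elitzur, A. Forge, A. Giveon and E. Rabinovici,
\emph{Effective potentials and vacuum structure in $N=1$ supersymmetric
gauge theories}, hep-th/9509130.
\bibitem{CKM} G. Carlino, K. Konishi and H. Murayama, \emph{Dynamical
symmetry breaking in supersymmetric $SU(n_c)$ and $USp(2n_c)$ gauge
theories}, hep-th/0005076, eq.~(3.24).
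\bibitem{ACFH} R. Argurio, V. L. Campos, G. Ferretti and R. Heise,
\emph{Exact superpotentials for theories with flavors via a matrix
integral}, hep-th/0210291.
\bibitem{CDSW} F. Cachazo, M. R. Douglas, N. Seiberg and E. Witten,
\emph{Chiral rings and anomalies in supersymmetric gauge theory},
hep-th/0211170.
\bibitem{CSW} F. Cachazo, N. Seiberg and E. Witten, \emph{Chiral rings and
phases of supersymmetric gauge theories}, hep-th/0303207.
\bibitem{Maz} L. Mazzucato, \emph{Remarks on the analytic structure of
supersymmetric effective actions}, hep-th/0508234.
\bibitem{Kou} A. G. Kouchnirenko, \emph{Poly\`edres de Newton et nombres de
Milnor}, Invent. Math. 32 (1976) 1.
\bibitem{Kaz} B. Ya. Kazarnovskii, Funct. Anal. Appl. 21 (1987) 319.
\bibitem{Kir} V. Kiritchenko, \emph{Chern classes of reductive groups and an
adjunction formula}, math/0411331; \emph{On intersection indices of
subvarieties in reductive groups}, math/0605695.
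\bibitem{BDP} E. Bifet, C. De Concini and C. Procesi, \emph{Cohomology of
regular embeddings}, Adv. Math. 82 (1990) 1.
\bibitem{BK} M. Brion and S. Kumar, \emph{Frobenius Splitting Methods in
Geometry and Representation Theory}, Birkh\"auser (2005), chapter 6.
\bibitem{Br} M. Brion, \emph{Equivariant Chow groups for torus actions},
Transform. Groups 2 (1997) 225, sections 4 and 5.
\bibitem{ABHPS} F. Ardila, M. Beck, S. Ho\c sten, J. Pfeifle and
K. Seashore, \emph{Root polytopes and growth series of root lattices},
arXiv:0809.5123.
\end{thebibliography}

\end{document}
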